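\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calXbar}{\overline{\mathcal{X}}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
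\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\PGL}{PGL}

\title{Truncated seminorms and tropicalizations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goldman--Iwahori space of seminorms, which compactifies the affine building of $\mathrm{PGL}_{r+1}$, is known to be the limit of the tropicalizations of all linear embeddings of $\mathbb{P}^r$. We determine the corresponding limit for embeddings of every degree $d$. It is the space of those seminorms on forms of degree $d$ that extend multiplicatively up to degree $(r+1)(d-1)+1$. Over an algebraically closed field, degree $r(d-1)+1$ is enough, and this is within one of the best possible value. We also describe each individual tropicalization in terms of two seminorms, with an optimal degree bound. The results hold in all characteristics.
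\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a complete non-Archimedean field $K$, whose absolute value may be trivial, and let $S=K[t_0,\ldots,t_r]$ with $r\geq 1$. Two theorems describe what the tropicalizations of $\PP^r$ see when they are taken together. By Payne \cite{Payne}, the limit over all embeddings into toric varieties is the Berkovich space $(\PP^r)^{\an}$, whose points are classes of multiplicative seminorms on $S$. By Battistella, K\"uhn, Kuhrs, Ulirsch, and Vargas \cite[Theorem A]{BKKUV}, the limit over all linear embeddings is the Goldman--Iwahori space $\calXbar_r(K)$ of homothety classes of non-trivial seminorms on $S_1$, a compactification of the affine building of $\PGL_{r+1}(K)$ (see \cite{GoldmanIwahori}). The present article extends the second theorem to embeddings of any fixed degree $d\geq1$.

Let $I_d$ be the category of embeddings $\iota=[f_0:\cdots:f_n]\colon\PP^r\hookrightarrow\PP^n$ given by forms that span $S_d$, with coordinate projections as morphisms. A compactness argument identifies the limit of the tropicalizations $\Trop(\PP^r,\iota)$ over $I_d$ with the space of seminorms on $S_d$ that extend multiplicatively to all of $S$ (Proposition \ref{prop_limit}). The problem is to recognize these seminorms. For $d=1$ there is no condition. For $d\geq 2$ some multiplicativity has to be imposed, and we ask how much.

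A \emph{multiplicative seminorm of order $D$} consists of non-trivial seminorms on $S_0,\ldots,S_D$ such that $\norm{fg}=\norm{f}\cdot\norm{g}$ whenever $\deg f+\deg g\leq D$. For $D\geq d$ we write $\calXbar_r^{d,D}(K)$ for the space of homothety classes of seminorms on $S_d$ that belong to such a family.

\begin{maintheorem}\label{mainthm_limit}
Assume that
\begin{enumerate}[(i)]
\item $D\geq (r+1)(d-1)+1$, or that
\item $K$ is algebraically closed and $D\geq r(d-1)+1$.
\end{enumerate}
Then tropicalization gives a homeomorphism
\[
\calXbar_r^{d,D}(K)\xrightarrow{\ \sim\ }\varprojlim_{\iota\in I_d}\Trop(\PP^r,\iota)\ .
\]
Equivalently, every multiplicative seminorm of order $D$ agrees in all degrees up to $d$ with a multiplicative seminorm on $S$.
\end{maintheorem}

For $d=1$ both bounds read $D\geq1$. Since $\calXbar_r^{1,1}(K)=\calXbar_r(K)$, the case $d=D=1$ is \cite[Theorem A]{BKKUV}. Theorem \ref{mainthm_limit} also yields the limit for every closed subscheme of $\PP^r$, see Corollary \ref{cor_subschemes}.

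Part (i) comes from a description of a single tropicalization. One may think of it as a valuative form of Macaulay's theorem, by which forms of degree $d$ without a common zero generate all forms of degree $(r+1)(d-1)+1$.

\begin{maintheorem}\label{mainthm_finite}
Let $\iota=[f_0:\cdots:f_n]\colon\PP^r\to\PP^n$ be a morphism given by forms of degree $d$, let $\rho_0,\ldots,\rho_n\geq0$ be real numbers, not all zero, and let $e\geq r(d-1)$. The point $[-\log\rho_0:\cdots:-\log\rho_n]$ lies in $\Trop(\PP^r,\iota)$ if and only if there are a non-trivial seminorm $\alpha$ on $S_e$ and a seminorm $\beta$ on $S_{e+d}$ such that
\begin{equation}\label{eq_pair}
\beta(f_ig)=\rho_i\cdot\alpha(g)\qquad\text{for all } g\in S_e \text{ and } i=0,\ldots,n\ .
\end{equation}
For every $K$, $r$, and $d$, this statement is false for each $e$ with $0\leq e<r(d-1)$.
\end{maintheorem}

The bound in part (ii) of Theorem \ref{mainthm_limit} cannot be lowered by more than one. We can also say exactly when it suffices to impose multiplicativity up to degree $d$ itself.

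\begin{maintheorem}\label{mainthm_sharp}
Let $K$ be algebraically closed. The conclusion of Theorem \ref{mainthm_limit} fails whenever $d\leq D<r(d-1)$. It holds for $D=d$ if and only if $d=1$, or $r=1$, or $r=d=2$.
\end{maintheorem}

These three cases are the ones in which, by Hilbert \cite{Hilbert}, all non-negative real forms of degree $2d$ on $\PP^r$ are sums of squares. As in that problem (see \cite{Blekherman}), the counterexamples come from complete intersections. Two questions remain open. Outside the three cases we do not decide whether the least admissible order over an algebraically closed field is $r(d-1)$ or $r(d-1)+1$. Nor do we know whether the bound in (ii) holds over every field.

The theorem of \cite{BKKUV} has a signed analogue, again for linear embeddings, due to K\"uhn and Kuhrs \cite{KuehnKuhrs}, and linear re-embeddings of affine varieties are studied in \cite{GunturkunKisisel}. Recent extensions of Payne's theorem, such as \cite{CVY,KMS}, use embeddings of unbounded degree. For fixed $d$, Hrushovski and Loeser \cite[Chapters 3 and 5]{HrushovskiLoeser} show that the model-theoretic counterpart of our limit is a definable set. Explicit conditions can be drawn from the degree bounds for tropical bases of Alessandrini and Nesci \cite{AlessandriniNesci} and of Joswig and Schr\"oter \cite{JoswigSchroeter}, which are a Gotzmann number and a doubly exponential expression respectively. A bound linear in $d$ is not visible in the equations of the individual images. For instance, $r+2$ general forms of degree $d$ map $\PP^r$ onto a hypersurface of degree $d^r$, whose equation is an identity between forms of degree $d^{r+1}$.

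We use equations of high degree only through their roots, which serve to twist line bundles on the absolute integral closure of a model of $\PP^r$. To each such bundle we attach a lattice of forms of small degree. These lattices are a variant of the modules of $+$-stable sections in \cite{BMPSTWW}. They satisfy a division theorem of Skoda type, which we derive from Bhatt's vanishing theorem by the Koszul argument used in \cite{EinLazarsfeld} and, in mixed characteristic, in \cite{HLS}. Comparing the sizes of the lattices with respect to the given seminorm proves Theorem \ref{mainthm_finite}. The gain in part (ii) of Theorem \ref{mainthm_limit} comes from an eigenvector argument, modelled on the solution of polynomial systems by multiplication matrices \cite{Lazard}.

\subsection*{Conventions}
All seminorms satisfy the strong triangle inequality. The valuation ring of $K$ is $\OO_K$, its maximal ideal is $\frakm$, and its residue field is $k$. Tropical projective space $\TP^n$ consists of the vectors in $(\R\cup\{\infty\})^{n+1}$ with at least one finite entry, modulo $\R\cdot(1,\ldots,1)$. Common zeros of forms are taken in projective space over an algebraic closure.

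\section{Multiplicative seminorms of finite order}

This section introduces the spaces in Theorem \ref{mainthm_limit} and provides the extensions of the ground field that we need later. Let $\calXbar_r^{d}(K)$ be the set of non-trivial seminorms on $S_d$ modulo multiplication by positive constants. It carries the quotient of the topology of pointwise convergence.

\begin{definition}
A \emph{multiplicative seminorm of order $D$} is a family of non-trivial seminorms $\norm{\cdot}$ on $S_0,\ldots,S_D$ with $\norm{fg}=\norm{f}\cdot\norm{g}$ for all $f\in S_i$ and $g\in S_j$ with $i+j\leq D$. For $D\geq d$, the classes of their restrictions to $S_d$ form the subspace $\calXbar_r^{d,D}(K)\subseteq\calXbar_r^d(K)$.
\end{definition}

We call a seminorm on a vector space of dimension $N$ \emph{split} if it equals $\max_{1\leq i\leq N}|\lambda_i(\cdot)|$ for some linear forms $\lambda_i$, which may be zero. We call a non-Archimedean field \emph{large} if it is algebraically closed and spherically complete and its absolute value takes all values in $\R_{\geq0}$. Every non-Archimedean field has a large extension. Over a large field every seminorm on a finite-dimensional space is split, because the induced norm modulo its kernel is diagonalizable by \cite[Lemma 1.12]{BoucksomEriksson}.

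\begin{lemma}\label{lem_extension}
\leavevmode
\begin{enumerate}[(i)]
\item Let $K'$ be a large extension of $K$. Seminorms $\alpha$ and $\beta$ that satisfy \eqref{eq_pair} extend to seminorms over $K'$ that satisfy \eqref{eq_pair}.
\item If $K$ is algebraically closed, then every multiplicative seminorm of order $D$ extends to one over some large extension of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be a seminorm on a finite-dimensional $K$-vector space $W$. For $w\in W\otimes K'$ put $\gamma'(w)=\sup|\lambda(w)|$, where $\lambda$ runs over the $K$-linear maps $W\to K'$ with $|\lambda|\leq\gamma$, extended $K'$-linearly. As $K'$ is spherically complete, the Hahn--Banach theorem of Ingleton \cite{Ingleton} shows that such a map on a subspace of $W$ extends to $W$ with the same bound. Applied to lines, this gives $\gamma'|_W=\gamma$. Applied to $f_iS_e\subseteq S_{e+d}$, it shows that the maps $g\mapsto\lambda(f_ig)$ with $|\lambda|\leq\beta$ are exactly the maps $S_e\to K'$ bounded by $\rho_i\alpha$. Hence $\beta'(f_ig)=\rho_i\alpha'(g)$.

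(ii) If the absolute value is non-trivial, choose a non-principal ultrafilter on $\mathbb{N}$ and let $K'$ be the ring of bounded sequences in $K$ modulo those that tend to zero along the ultrafilter. This is a large field; the proofs in \cite[Chapter 3, Section 2]{Robert} apply without change. A form over $K'$ is represented by a sequence of forms $g_m$ with bounded coefficients, and the ultralimit of $\norm{g_m}$ is the required extension.

If the absolute value is trivial, let $K'$ be the field of Hahn series $K(\!(T^{\R})\!)$, which is large, and put
\[
\Big\lVert\sum_a g_aT^a\Big\rVert=\max_a\,\norm{g_a}\exp(-a)\ .
\]
The maximum exists because $\norm{\cdot}$ takes finitely many values on each $S_j$. Clearly $\norm{gh}\leq\norm{g}\cdot\norm{h}$. If the right side is non-zero, let $a$ and $b$ be the least exponents that attain the maximum for $g$ and for $h$. The coefficient of $T^{a+b}$ in $gh$ is a finite sum in which $g_ah_b$ has strictly larger seminorm than all other terms. So equality holds.
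\end{proof}

\section{Analytification and tropicalization in degree $d$}

We now express the limit through the Berkovich space and record how a point outside a tropicalization is detected.

A point $z\in(\PP^r)^{\an}$ is represented by a multiplicative seminorm $|\cdot|_z$ on $S$ that extends the absolute value of $K$ and is non-trivial on $S_1$. Changing the representative multiplies its values on $S_j$ by $c^j$, for an arbitrary $c>0$. For a closed subscheme $X\subseteq\PP^r$, the space $X^{\an}$ consists of the points that vanish on the ideal of $X$, and it is compact \cite[Chapter 3]{Berkovich}. Given a morphism $\iota=[f_0:\cdots:f_n]$, we put
\[
\Trop(X,\iota)=\big\{[-\log|f_0|_z:\cdots:-\log|f_n|_z]\ \big\vert\ z\in X^{\an}\big\}\subseteq\TP^n\ .
\]
Restriction to $S_d$ is a continuous map $\tau_d\colon(\PP^r)^{\an}\to\calXbar_r^d(K)$, with image in every $\calXbar_r^{d,D}(K)$. For $\iota\in I_d$ we also have the continuous map
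\[
\pi_\iota\colon\calXbar_r^d(K)\longrightarrow\TP^n\ ,\qquad \norm{\cdot}\longmapsto\big[-\log\norm{f_0}:\cdots:-\log\norm{f_n}\big]\ .
\]
The following is the formal part of the limit theorems in \cite{Payne,BKKUV}.

\begin{proposition}\label{prop_limit}
The maps $\pi_\iota$ induce a homeomorphism from $\tau_d(X^{\an})$ onto $\varprojlim_{I_d}\Trop(X,\iota)$. A class $x\in\calXbar_r^d(K)$ lies in $\tau_d(X^{\an})$ if and only if $\pi_\iota(x)\in\Trop(X,\iota)$ for all $\iota\in I_d$.
\end{proposition}

\begin{proof}
The maps $\pi_\iota$ separate the points of $\calXbar_r^d(K)$, as one sees from the tuples made of a fixed basis of $S_d$ and one further form. Let $(u_\iota)$ be a point of the limit. The fibers of $\pi_\iota\circ\tau_d$ over the points $u_\iota$ are non-empty closed subsets of $X^{\an}$. Any finitely many of them contain the fiber belonging to the concatenation of their tuples, so all of them have a common point. Hence $\tau_d(X^{\an})$ maps onto the limit. This proves the second claim. It also gives a continuous bijection from a quasi-compact space to a Hausdorff space, which proves the first.
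\end{proof}

\begin{remark}
Every point of the limit comes from $X^{\an}$, and every closed immersion given by forms of degree $d$ is a coordinate projection of an object of $I_d$. So the limit does not change if one admits all these immersions, or all compatible toric morphisms as in \cite{BKKUV}.
\end{remark}

For an $\OO_K$-submodule $\Lambda\subseteq S_d$ we write $\Lambda^m$ for the module spanned by the products of $m$ elements of $\Lambda$.

\begin{lemma}\label{lem_witness}
Let $K$ be algebraically closed and non-trivially valued, not necessarily complete. Let $f_0,\ldots,f_n\in S_d$ have no common zero, and let $\rho_i\in\{0,1\}$, not all zero. Assume that no $z\in K^{r+1}$ satisfies $|f_i(z)|=\rho_i$ for all $i$. After multiplying the $f_i$ with $\rho_i=0$ by a non-zero scalar, there are $m\geq1$, an element $0\neq\epsilon\in\frakm$, and forms $\ell_1,\ldots,\ell_m\in\{f_i\mid\rho_i=1\}$ such that
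\begin{equation}\label{eq_witness}
\ell_1\cdots\ell_m\in\epsilon^{md}\Lambda^m\ ,\qquad\text{where }\Lambda=\OO_Kf_0+\cdots+\OO_Kf_n\ .
\end{equation}
\end{lemma}

\begin{proof}
The morphism $(f_0,\ldots,f_n)\colon\A^{r+1}\to\A^{n+1}$ is finite. Its image is closed and is defined by a proper homogeneous ideal $\mathfrak{a}\subseteq K[u_0,\ldots,u_n]$. Let $\mathfrak{a}'$ be obtained from $\mathfrak{a}$ by setting $u_i=0$ whenever $\rho_i=0$. No zero of $\mathfrak{a}'$ has all its coordinates of absolute value one. By the fundamental theorem of tropical geometry \cite[Theorem 3.2.3]{MaclaganSturmfels}, the ideal $\mathfrak{a}'$ contains a polynomial with one coefficient equal to $1$ and all others in $\frakm$. We may take it to be homogeneous, of degree $m\geq1$, and lift it to a form $F\in\mathfrak{a}$. Multiplying the $f_i$ with $\rho_i=0$ by a scalar of large absolute value moves the coefficients of the additional terms of $F$ into $\frakm$ as well. Now $F(f_0,\ldots,f_n)=0$ shows that $\ell_1\cdots\ell_m\in c\Lambda^m$ for suitable $\ell_i$ and some $0\neq c\in\frakm$. Let $\epsilon$ be an $md$-th root of $c$.
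\end{proof}

\section{Lattices of forms and a division theorem}\label{section_lattices}

Throughout this section $K$ is complete and discretely valued, with uniformizer $\varpi$ and algebraically closed residue field of characteristic $p>0$. A \emph{lattice} in a $K$-vector space is a finitely generated $\OO_K$-submodule that spans it.

\subsection{Models and vanishing}
Let $\calY$ be an integral projective $\OO_K$-scheme with a morphism to $\PP^r_{\OO_K}$ that is an isomorphism on generic fibers. Let $\calY^+$ be the normalization of $\calY$ in an algebraic closure of its function field, and let $Y^+$ be the generic fiber of $\calY^+$.

\begin{definition}
A \emph{model of degree $a$} is a line bundle $M$ on $\calY^+$ together with an isomorphism between $M|_{Y^+}$ and the pullback of $\OO(a)$. It is \emph{positive} if $a>0$ and some positive power of $M$ is globally generated.
\end{definition}

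We write tensor products of models as products. A model is a subsheaf of the direct image of $\OO_{Y^+}(a)$, so an inclusion $hM\subseteq M'$ makes sense for a form $h$ of the appropriate degree. The forms $t_0,\ldots,t_r$ generate a positive model $H$ of degree one.

For a vector bundle $\calF$ on $\calY^+$, let $H^i_s(\calF)$ be its cohomology with support in the special fiber, that is, the cohomology of $R\Gamma_\frakm R\Gamma(\calY^+,\calF)$. This is a torsion $\OO_K$-module, and there are exact sequences
\begin{equation}\label{eq_support}
H^i(\calY^+,\calF)\longrightarrow H^i(Y^+,\calF)\longrightarrow H^{i+1}_s(\calF)\ .
\end{equation}
We rely on the following theorem of Bhatt \cite{Bhatt}, in the form given in \cite[Corollary 3.7]{BMPSTWW}. In equal characteristic it goes back to work of Hochster and Huneke \cite{HochsterHuneke}.

\begin{theorem}\label{thm_vanishing}
Let $(R,\frakm)$ be an excellent local ring of residue characteristic $p>0$, let $Z$ be an integral scheme that is proper over $R$, and let $M$ be a big and semiample line bundle on $Z$. Then $R\Gamma_\frakm R\Gamma(Z^+,M^{-1})$ has no cohomology in degrees less than $\dim Z$.
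\end{theorem}

A positive model descends to a finite cover of $\calY$ on which it is semiample, and ample on the generic fiber. This cover has dimension $r+1$. Therefore
\begin{equation}\label{eq_vanishing}
H^i_s(M^{-1})=0\qquad\text{for all positive models } M \text{ and all } i\leq r\ .
\end{equation}

\subsection{The lattices}
Serre duality identifies $H^r(\PP^r_K,\OO(-j-r-1))$ with the dual space $S_j^*$. Under this identification, multiplication by a form $h$ becomes $\lambda\mapsto\lambda(h\,\cdot)$.

\begin{definition}
Let $M$ be a model of degree $j+r+1$ with $j\geq0$. Denote by $N(M)$ the kernel of the composite map $S_j^*\to H^r(Y^+,M^{-1})\to H^{r+1}_s(M^{-1})$, and put
\[
\Omega(M)=\big\{g\in S_j\ \big\vert\ \lambda(g)\in\OO_K\text{ for all }\lambda\in N(M)\big\}\ .
\]
\end{definition}

\begin{proposition}\label{prop_lattices}
\leavevmode
\begin{enumerate}[(i)]
\item If $h$ is a form with $hM\subseteq M'$, then $h\,\Omega(M)\subseteq\Omega(M')$.
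\item The modules $N(M)$ and $\Omega(M)$ are mutually dual lattices.
\item Let $A,B_0,\ldots,B_r$ be positive models and $M=AB_0\cdots B_r$. Let $s_0,\ldots,s_r$ be forms that define global sections of $B_0,\ldots,B_r$ without a common zero on $\calY^+$. Then
\[
\Omega(M)=\sum_{i=0}^r s_i\,\Omega(MB_i^{-1})\ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Multiplication by $h$ maps $M'^{-1}$ to $M^{-1}$. So $\lambda\in N(M')$ implies $\lambda(h\,\cdot)\in N(M)$, and the claim follows.

For the other two parts we use the Koszul complex of the surjection $(s_i)\colon\bigoplus B_i^{-1}\to\OO_{\calY^+}$, tensored with $A^{-1}$. It is an exact sequence of vector bundles
\[
0\longrightarrow C_{r+1}\longrightarrow C_r\longrightarrow\cdots\longrightarrow C_0\longrightarrow0
\]
with $C_0=A^{-1}$, $C_r=\bigoplus M^{-1}B_i$, and $C_{r+1}=M^{-1}$. The components of $C_{r+1}\to C_r$ are $\pm s_i$. Break it into sequences $0\to Z_i\to C_i\to Z_{i-1}\to0$ for $1\leq i\leq r$, where $Z_0=C_0$ and $Z_r=C_{r+1}$. We obtain exact sequences
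\begin{equation}\label{eq_koszul}
H^i_s(C_i)\longrightarrow H^i_s(Z_{i-1})\longrightarrow H^{i+1}_s(Z_i)\longrightarrow H^{i+1}_s(C_i)\ .
\end{equation}

(ii) Form this complex with $A$ replaced by $\OO_{\calY^+}$, and with $B_i=H$ and $s_i=t_i$. By \eqref{eq_vanishing} the first term in \eqref{eq_koszul} vanishes for $1\leq i\leq r$. Thus the composite connecting map $H^1_s(\OO_{\calY^+})\to H^{r+1}_s(H^{-r-1})$ is injective. Up to sign, it is compatible with the analogous map $K=H^0(\PP^r_K,\OO)\to S_0^*$. The function $\varpi^{-1}$ is not regular on $\calY^+$, so by \eqref{eq_support} its image in $H^1_s(\OO_{\calY^+})$ is non-zero. Hence $N(H^{r+1})$ is a proper submodule of the line $S_0^*$, and so it is bounded.

Now let $M$ be arbitrary and $g\in S_j$. As $\calY^+$ is quasi-compact, we have $\varpi^agH^{r+1}\subseteq M$ for large $a$. Thus $\lambda(\varpi^ag\,\cdot)\in N(H^{r+1})$ for all $\lambda\in N(M)$. Letting $g$ run through a basis, we find that $N(M)$ is bounded. It spans $S_j^*$ because $H^{r+1}_s(M^{-1})$ is torsion. So it is a lattice, with dual lattice $\Omega(M)$.

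(iii) Here every $C_i$ is a sum of inverses of positive models. By \eqref{eq_vanishing} we have $H^1_s(Z_0)=0$, and the last term of \eqref{eq_koszul} vanishes for $i<r$. By induction $H^r_s(Z_{r-1})=0$. The case $i=r$ of \eqref{eq_koszul} now shows that
\[
H^{r+1}_s(M^{-1})\longrightarrow\bigoplus_{i=0}^r H^{r+1}_s(M^{-1}B_i)
\]
is injective. Therefore $\lambda\in N(M)$ if and only if $\lambda(s_i\,\cdot)\in N(MB_i^{-1})$ for all $i$. By (ii), this says that $N(M)$ consists of the linear forms that are integral on the finitely generated module $\sum s_i\Omega(MB_i^{-1})$. Since $N(M)$ is bounded, this module is a lattice, and by biduality it equals $\Omega(M)$.
\end{proof}

\subsection{A chain of models of degree one}
We have no control over the number $m$ of factors in \eqref{eq_witness}. Taking roots converts this relation into a statement about models of degree one.

\begin{lemma}\label{lem_chain}
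Let $f_0,\ldots,f_n\in S_d$ have no common zero, and assume that \eqref{eq_witness} holds for some $\ell_i\in\Lambda$ and $0\neq\epsilon\in\frakm$. One can choose $\calY$ so that the following statements hold.
\begin{enumerate}[(i)]
\item The module $\Lambda$ generates a positive model $L$ of degree $d$.
\item There are positive models $A_0,\ldots,A_m$ of degree one with
\[
\ell_iA_{i-1}\subseteq LA_i\quad\text{for } i=1,\ldots,m\ ,\qquad\text{and}\qquad A_m\subseteq\epsilon A_0\ .
\]
\item There are $s_0,\ldots,s_r\in\Lambda$ without a common zero as sections of $L$. One may instead take for $s_0$ a section $\sum a_it_i$ of $H$, with $a_i\in\OO_K$ and $a_0$ a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda_i=\OO_K\ell_i+\epsilon^{md}\Lambda$. The coordinates $t_0,\ldots,t_r$ and generators of $\Lambda,\Lambda_1,\ldots,\Lambda_m$ embed $\PP^r_K$ into the generic fiber of a product of projective spaces over $\OO_K$. Let $\calY$ be the closure of the image. Then $\Lambda$ and $\Lambda_i$ generate line bundles on $\calY$, and hence positive models $L$ and $L_i$.

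Write $L=H^dJ$ and $L_i=LJ_i$. Here $J$ and $J_i$ are invertible fractional ideals that are trivial on $Y^+$, and $J_i\subseteq\OO_{\calY^+}$. The local rings of $\calY^+$ are integrally closed in an algebraically closed field. So every invertible fractional ideal has a unique $a$-th root for each $a\geq1$, obtained from roots of local generators, and taking roots preserves inclusions. Define
\[
A_i=H\,J^{1/d}\,(J_1\cdots J_i)^{1/(md)}\ .
\]
The power $A_i^{md}=L_1\cdots L_iL^{m-i}$ is globally generated, so $A_i$ is positive. Since $\ell_i$ is a section of $L_i$, we have
\[
\ell_iA_{i-1}\subseteq LJ_iA_{i-1}\subseteq LJ_i^{1/(md)}A_{i-1}=LA_i\ .
\]
By \eqref{eq_witness} we have $\Lambda_1\cdots\Lambda_m\subseteq\epsilon^{md}\Lambda^m$. Thus $J_1\cdots J_m\subseteq\epsilon^{md}\OO_{\calY^+}$, and $A_m\subseteq\epsilon A_0$.

The special fiber of $\calY$ has dimension $r$, and $k$ is infinite. So general members of $r+1$ base-point-free linear systems have no common zero on it. By properness their lifts have none on $\calY$, and thus none on $\calY^+$. This proves (iii).
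\end{proof}

\section{Limits of tropicalizations of degree $d$}

We prove Theorems \ref{mainthm_limit} and \ref{mainthm_finite} together, starting with a version for split seminorms.

\begin{proposition}\label{prop_main}
Let $K$ be algebraically closed and non-trivially valued, not necessarily complete. Let $f_0,\ldots,f_n\in S_d$ have no common zero, and let $\rho_0,\ldots,\rho_n\in|K|$, not all zero. Assume one of the following:
\begin{enumerate}[(a)]
\item For some $e\geq r(d-1)$ there are split seminorms $\alpha\neq0$ on $S_e$ and $\beta$ on $S_{e+d}$ that satisfy \eqref{eq_pair}.
\item There is a multiplicative seminorm of order $r(d-1)+1$, split in each degree, with $\norm{f_i}=\rho_i$ for all $i$.
\end{enumerate}
Then there is a point $z\in K^{r+1}$ with $|f_i(z)|=\rho_i$ for all $i$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to a discretely valued field.}
A split seminorm is given by a square matrix. Hence, for fixed $r$, $d$, $e$, and $n$, the proposition is a first-order sentence in the language of valued fields. By a theorem of Robinson \cite{Robinson}, the theory of algebraically closed, non-trivially valued fields is complete once the characteristics of the field and of its residue field are fixed. By the compactness theorem, a sentence that holds in every positive residue characteristic also holds in residue characteristic zero. We may therefore assume that $K$ is an algebraic closure of a complete discretely valued field $K_0$ with residue field $\overline{\mathbb{F}}_p$.

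In case (b) choose the coordinates so that $\norm{\sum a_it_i}=\max_{i\leq r'}|a_i|$ for some $0\leq r'\leq r$. This is possible because the linear forms defining a split seminorm span a free $\OO_K$-module. If $r'=0$, then $\norm{f_i}=|f_i(1,0,\ldots,0)|$ and we are done. So let $r'\geq1$. Put $e=(r-1)(d-1)$, so that $e+d=r(d-1)+1$, and let $\alpha$ and $\beta$ be the restrictions of $\norm{\cdot}$ to $S_e$ and $S_{e+d}$. Now \eqref{eq_pair} holds in both cases.

Suppose that $z$ does not exist. After rescaling the $f_i$ we have $\rho_i\in\{0,1\}$, and Lemma \ref{lem_witness} gives a relation \eqref{eq_witness}. By \eqref{eq_pair},
\begin{equation}\label{eq_bounds}
\beta(\ell_ig)=\alpha(g)\qquad\text{and}\qquad\beta(sg)\leq\alpha(g)\qquad\text{for all } g\in S_e\text{ and } s\in\Lambda\ .
\end{equation}
The forms $f_i$, the element $\epsilon$, and the relation are defined over a finite extension of $K_0$. We replace $K$ by this extension and restrict all seminorms to it. The results of Section \ref{section_lattices} now apply. With $L$ and $A_i$ as in Lemma \ref{lem_chain}, put
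\[
M_i=A_iL^rH^{e-r(d-1)}\quad\text{in case (a)}\ ,\qquad M_i=A_iL^{r-1}H\quad\text{in case (b)}\ .
\]
In both cases $M_i$ has degree $e+r+1$. Let $c_i$ be the maximum of $\alpha$ on $\Omega(M_i)$. As $\Omega(M_i)$ is a lattice in $S_e$ and $\alpha\neq0$, we have $0<c_i<\infty$.

\smallskip
\emph{Step 2: We have $\beta\leq c_i$ on $\Omega(LM_i)$.}
In case (a), Proposition \ref{prop_lattices} (iii) with $B_0=\cdots=B_r=L$ gives $\Omega(LM_i)=\sum_{j}s_j\Omega(M_i)$ with $s_j\in\Lambda$. The claim follows from \eqref{eq_bounds}.

In case (b), take $B_0=H$ and $B_1=\cdots=B_r=L$, together with the second choice of sections in Lemma \ref{lem_chain} (iii). Then
\begin{equation}\label{eq_division}
\Omega(LM_i)=s_0\Omega'+\Sigma\ ,\qquad\text{where}\quad\Omega'=\Omega(A_iL^r)\quad\text{and}\quad\Sigma=\sum_{j=1}^rs_j\Omega(M_i)\ .
\end{equation}
By \eqref{eq_bounds} we have $\norm{\cdot}\leq c_i$ on $\Sigma$. Since $r'\geq1$ and the coefficient of $t_0$ in $s_0$ is a unit, we have $\norm{s_0}=\norm{t_1-as_0}=1$ for all $a\in\OO_K$. Let $C$ be the maximum of $\norm{\cdot}$ on $\Omega'$. It suffices to show that $C\leq c_i$.

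Assume that $C>c_i$. By Proposition \ref{prop_lattices} (i) we have $t_1\Omega'\subseteq\Omega(LM_i)$. As $\Omega'$ is free, \eqref{eq_division} provides an endomorphism $\phi$ of $\Omega'$ with $t_1g-s_0\phi(g)\in\Sigma$. In particular
\[
\norm{t_1g-s_0\phi(g)}<C\qquad\text{for all } g\in\Omega'\ .
\]
By multiplicativity, $\phi$ preserves the submodule $\Omega''=\{g\in\Omega'\mid\norm{g}<C\}$. The quotient $\Omega'/\Omega''$ is a non-zero finite-dimensional vector space over the algebraically closed field $k$, so $\phi$ has an eigenvector in it. Thus there are $g\in\Omega'$ and $a\in\OO_K$ with $\norm{g}=C$ and $\norm{\phi(g)-ag}<C$. It follows that
\[
\norm{(t_1-as_0)g}<C=\norm{t_1-as_0}\cdot\norm{g}\ .
\]
The product on the left has degree $r(d-1)+1$, so this contradicts multiplicativity.

\smallskip
\emph{Step 3: Conclusion.}
By Lemma \ref{lem_chain} (ii) and Proposition \ref{prop_lattices} (i) we have $\ell_i\Omega(M_{i-1})\subseteq\Omega(LM_i)$ and $\epsilon^{-1}\Omega(M_m)\subseteq\Omega(M_0)$. Together with \eqref{eq_bounds} and Step 2, the first inclusion gives $c_{i-1}\leq c_i$. The second gives $c_m\leq|\epsilon|c_0$. Hence
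\[
0<c_0\leq c_1\leq\cdots\leq c_m\leq|\epsilon|\,c_0\ ,
\]
which is impossible because $|\epsilon|<1$.
\end{proof}

We return to an arbitrary complete non-Archimedean field $K$.

\begin{proof}[Proof of Theorem \ref{mainthm_finite}]
If the point lies in $\Trop(\PP^r,\iota)$, then some multiplicative seminorm on $S$ takes the values $\rho_i$ on the $f_i$. Its restrictions to $S_e$ and $S_{e+d}$ are non-trivial and satisfy \eqref{eq_pair}.

Conversely, extend $\alpha$ and $\beta$ to a large field $K'$ by Lemma \ref{lem_extension} (i). They are then split, and $\rho_i\in|K'|$. Proposition \ref{prop_main} (a) gives $z\in(K')^{r+1}$ with $|f_i(z)|=\rho_i$. The seminorm $g\mapsto|g(z)|$ is a point of $(\PP^r)^{\an}$ with the required tropicalization. The last assertion is proved in Example \ref{ex_macaulay} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm_limit}]
Let $\norm{\cdot}$ be a multiplicative seminorm of order $D$, with class $x\in\calXbar_r^{d,D}(K)$. Let $\iota=[f_0:\cdots:f_n]\in I_d$ and put $\rho_i=\norm{f_i}$. In case (i), the restrictions of $\norm{\cdot}$ to the degrees $e=r(d-1)$ and $e+d=(r+1)(d-1)+1$ satisfy \eqref{eq_pair}. So $\pi_\iota(x)\in\Trop(\PP^r,\iota)$ by Theorem \ref{mainthm_finite}. In case (ii), we extend $\norm{\cdot}$ to a large field by Lemma \ref{lem_extension} (ii) and reach the same conclusion by Proposition \ref{prop_main} (b). Proposition \ref{prop_limit} now shows that $\calXbar_r^{d,D}(K)$ is the image of $\tau_d$, and that it is homeomorphic to the limit.

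For the last statement, suppose that $x=\tau_d(z)$, and choose the representative $|\cdot|_z$ so that it equals $\norm{\cdot}$ on $S_d$. Let $t\in S_1$ with $\norm{t}\neq0$. Evaluating at $t^d$ gives $|t|_z=\norm{t}$. For $g\in S_j$ with $j\leq d$, evaluating at $t^{d-j}g$ then gives $|g|_z=\norm{g}$.
\end{proof}

\begin{corollary}\label{cor_subschemes}
Let $X\subseteq\PP^r$ be defined by forms $h_1,\ldots,h_l$, and let $\delta$ be the maximum of $d$ and their degrees. Assume that $D\geq(r+1)(\delta-1)+1$, or that $K$ is algebraically closed and $D\geq r(\delta-1)+1$. Then $\varprojlim_{I_d}\Trop(X,\iota)$ is homeomorphic to the subspace of $\calXbar_r^d(K)$ obtained from the multiplicative seminorms of order $D$ that vanish on $h_1,\ldots,h_l$.
\end{corollary}

\begin{proof}
By Theorem \ref{mainthm_limit} in degree $\delta$, such a seminorm agrees up to degree $\delta$ with a point of $(\PP^r)^{\an}$. This point lies in $X^{\an}$. So the subspace is $\tau_d(X^{\an})$, and Proposition \ref{prop_limit} applies.
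\end{proof}

For example, if $X$ is cut out by quadrics, then seminorms of order $r+2$ describe the limit of its linear tropicalizations, whatever the degree of $X$.

\section{Examples: Complete intersections and plane conics}

The examples of this section complete the proof of Theorem \ref{mainthm_finite} and prove Theorem \ref{mainthm_sharp}.

\subsection{Complete intersections}

\begin{example}\label{ex_macaulay}
Let $0\leq e<r(d-1)$, so that $e+d\leq(r+1)(d-1)$. Choose a monomial $\mu$ of degree $e+d$ that divides $(t_0\cdots t_r)^{d-1}$. Put $f_i=t_i^d$ for $i\leq r$, and let $f_{r+1}$ be a monomial of degree $d$ that divides $\mu$. Let $\beta$ and $\alpha$ be the absolute values of the coefficients of $\mu$ and of $\mu/f_{r+1}$ respectively. Then \eqref{eq_pair} holds with $\rho=(0,\ldots,0,1)$. But no point of $(\PP^r)^{\an}$ vanishes on all of $f_0,\ldots,f_r$.
\end{example}

From now on $K$ is algebraically closed, and hence so is $k$. Let $h(j)$ be the Hilbert function of a complete intersection of $r$ forms of degree $d$ in $\PP^r$. Its first differences are the coefficients of the palindromic polynomial $(1+T+\cdots+T^{d-1})^r$. Therefore
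\begin{equation}\label{eq_hilbert}
h(i)+h(j)\leq d^r\qquad\text{for } i+j<r(d-1)\ .
\end{equation}
We need a case of the uniform position principle of Harris \cite{Harris}. We recall his argument in a form that is valid in all characteristics.

\begin{lemma}\label{lem_uniform}
Let $r,d\geq2$. General forms $\bar f_1,\ldots,\bar f_r$ of degree $d$ over $k$ define a set $\Gamma$ of $d^r$ reduced points with the following property. A form of degree $j<r(d-1)$ that vanishes at $h(j)$ points of $\Gamma$ lies in $(\bar f_1,\ldots,\bar f_r)$.
\end{lemma}

\begin{proof}
The universal zero scheme is a vector bundle over $\PP^r$, hence smooth. It is finite \'etale of degree $d^r$ over a dense open set $U$ of tuples of forms. The tuples with two distinct marked zeros form a vector bundle over an irreducible variety, so the monodromy group is $2$-transitive.

Next take $\bar f_i=\prod_{a=1}^d(t_i-c_at_0)$ for $2\leq i\leq r$, with distinct $c_a$. These forms define $d^{r-1}$ points in the projective space with coordinates $t_0,t_2,\ldots,t_r$. Let $u$ be a linear form in these coordinates that vanishes at exactly one of the points, and put $\bar f_1=t_1(t_1-u)\prod_{a=3}^d(t_1-b_at_0)$ with general $b_a$. The zero scheme of this tuple has one point of length two and is otherwise reduced. Over the strict henselization at this tuple, the family splits into $d^r-2$ sections and one piece of degree two. That piece is regular and local, hence irreducible. So the monodromy group contains a transposition, and it is the full symmetric group.

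Consequently, the finite cover of $U$ that parametrizes $h(j)$ distinct ordered zeros is irreducible. The locus on which these zeros impose dependent conditions on forms of degree $j$ is a proper closed subset, so it misses the general fiber. For general $\Gamma$, a form of degree $j$ with $h(j)$ zeros on $\Gamma$ thus vanishes on $\Gamma$. Finally, the ideal of a reduced complete intersection is radical.
\end{proof}

\begin{proposition}\label{prop_lower}
If $d\leq D<r(d-1)$, then $\calXbar_r^{d,D}(K)$ is strictly larger than the image of $\tau_d$.
\end{proposition}

\begin{proof}
The inequalities force $r,d\geq2$. Lift the forms of Lemma \ref{lem_uniform} to forms $f_i$ over $\OO_K$, and put $R=\OO_K[t_0,\ldots,t_r]/(f_1,\ldots,f_r)$. Since $\dim_KR_j\otimes K\leq\dim_kR_j\otimes k=h(j)$ is bounded, the $f_i$ also define a complete intersection over $K$. So both dimensions equal $h(j)$, and each $R_j$ is free. Let $\norm{\cdot}$ be the pullback to $S_j$ of the norm on $R_j\otimes K$ for which a basis of $R_j$ is orthonormal.

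Consider non-zero elements of $R\otimes k$ of degrees $i$ and $j$ with $i+j\leq D$. By Lemma \ref{lem_uniform} and \eqref{eq_hilbert}, they have together at most $d^r-2$ zeros on $\Gamma$, so their product is non-zero. Hence $\norm{\cdot}$ is a multiplicative seminorm of order $D$.

A point of $(\PP^r)^{\an}$ with the same class in $\calXbar_r^d(K)$ would lie on the finite scheme defined by the $f_i$. It would thus be a $K$-point, whose kernel in $S_d$ has codimension one. But the kernel of $\norm{\cdot}$ has codimension $h(d)\geq2$.
\end{proof}

\subsection{Plane conics}

\begin{proposition}\label{prop_conics}
Every point of $\calXbar_2^{2,2}(K)$ lies in the image of $\tau_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_extension} (ii) we may assume that $K$ is large. Let $\norm{\cdot}$ be multiplicative of order two. If it vanishes on a non-zero linear form, then it descends to the corresponding line, and Theorem \ref{mainthm_limit} (ii) with $r=1$ applies. Otherwise choose coordinates that are orthonormal for $\norm{\cdot}$.

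The quadrics $g$ over $\OO_K$ have $\norm{g}\leq1$. Those with $\norm{g}<1$ form the preimage of a space $W$ of quadrics over $k$, which contains no product of non-zero linear forms. Since these products form a hypersurface in $\PP^5_k$, we have $\dim W\leq1$. If $W=0$, then $\norm{\cdot}$ is the restriction of the Gauss norm.

Otherwise let $q_0$ lift a generator of $W$, and let $U\subseteq S_2$ be spanned by five monomials whose reductions span a complement of $W$. On $U$ the seminorm is the Gauss norm, so $U$ is spherically complete. Hence $q_0+U$ contains an element $q$ of least seminorm. It has the same reduction $\bar q$ as $q_0$, and minimality gives
\[
\norm{u+aq}=\max\big\{\norm{u},|a|\cdot\norm{q}\big\}\qquad\text{for } u\in U\text{ and } a\in K\ .
\]
Choose $b\in\frakm$ with $|b|=\norm{q}$ and put $R=\OO_K[t_0,t_1,t_2]/(q-b)$. This is a free $\OO_K$-module, because after a change of coordinates $q-b$ is monic in one variable. Its reduction $k[t_0,t_1,t_2]/(\bar q)$ is a domain. So the norm on $R\otimes K$ for which a basis of $R$ is orthonormal is multiplicative. The five monomials and $1$ are linearly independent in the reduction. Thus the image $u+ab$ of $u+aq$ has norm $\max\{\norm{u},|ab|\}=\norm{u+aq}$, as required.
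\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm_sharp}]
The first assertion is Proposition \ref{prop_lower}. It covers $D=d$ whenever $(r-1)(d-1)\geq2$. If $r=1$ or $d=1$, then $r(d-1)+1=d$ and Theorem \ref{mainthm_limit} (ii) applies. The remaining case $r=d=2$ is Proposition \ref{prop_conics}.
\end{proof}

\end{document}
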